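# The Minimax Portfolio Regret of a Convex Body, with Consequences for Exp-Concave and Quantum Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Cover's portfolio problem with the simplex replaced by an arbitrary convex body $K\subset\mathbb R^d$. This game is equivalent to online exp-concave optimization over $K$, and it includes online learning of quantum states under logarithmic loss. We show that its minimax regret over $n$ rounds is $\frac d2\log\frac n{2\pi}+\log J(K)+o(1)$, where $J(K)$ is an explicit affine invariant that is always finite. This halves the leading constant of the standard exponential-weights bound and determines the additive constant. We also prove that the minimax regret is at most $\frac d2\log n+13d$ for every body and every $n\ge d$, and that no body is harder than the simplex to first order as $n/d\to\infty$. The proofs use the numeraire property of the best portfolio in hindsight to turn an adversarial sequence into a statistical experiment. For a single qubit, the minimax regret is $\frac32\log\frac n6+\frac12\log\pi+o(1)$.

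## 1 Introduction

Let $K\subset\mathbb R^d$ be a convex body, meaning a compact convex set with nonempty interior. We call its points *portfolios*. A *payoff* is an affine function that is nonnegative on $K$ and not identically zero. In round $i$, a learner chooses $\lambda_i\in K$, an adversary reveals a payoff $a_i$, and the learner's wealth is multiplied by $a_i(\lambda_i)$. Write
$$
W_n:=\prod_{i=1}^n a_i(\lambda_i),\qquad W_n(\lambda):=\prod_{i=1}^n a_i(\lambda),\qquad W_n^{\max}:=\max_{\lambda\in K}W_n(\lambda).
$$
The *portfolio regret* and its minimax value are
$$
\mathcal R_n:=\log W_n^{\max}-\log W_n\qquad\text{and}\qquad V_n(K):=\inf_{\text{strategies}}\ \sup_{a_1,\dots,a_n}\mathcal R_n .
$$

When $K$ is the simplex $\triangle_d$, this is the problem of Cover [8]. When $K$ is the set of density matrices, it is online learning of quantum states with logarithmic loss [31]. For any $K$, the minimax regret against $\alpha$-exp-concave losses equals $V_n(K)/\alpha$. In sequential testing, $K$ is a family of bets against a null hypothesis. Section 4 makes these connections precise.

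Two classical results frame the problem. For the simplex, Ordentlich and Cover [21] and Xie and Barron [30] showed that
$$
V_n(\triangle_d)=\frac d2\log\frac n{2\pi}+\log J_d+o(1),\qquad J_d:=\frac{\pi^{(d+1)/2}}{\Gamma((d+1)/2)}. \tag{1}
$$
For a general body, the volume argument of Blum and Kalai [6] and of Hazan, Agarwal and Kale [11] gives
$$
V_n(K)\le d\,(1+\log(n+1)). \tag{2}
$$
The leading terms differ by a factor of two. Our main question is whether a curved boundary really makes the game harder, and what takes the place of (1) for a general body.

The answer is stated in terms of Fisher information. A *measurement* is a finite family $M=(a_k)_k$ of payoffs with $\sum_k a_k\equiv1$. It defines a statistical model in which outcome $k$ has probability $a_k(\lambda)$. For $\lambda\in\operatorname{int}K$, put
$$
I_M(\lambda):=\sum_k\frac{\nabla a_k\nabla a_k^\top}{a_k(\lambda)},\qquad
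\omega(\lambda):=\sup_M\sqrt{\det I_M(\lambda)},\qquad
J(K):=\int_K\omega(\lambda)\,\mathrm d\lambda. \tag{3}
$$
Thus $J(K)$ is a Jeffreys integral in which the experiment is optimized separately at each point.

> **Theorem** (An informal overview of Sections 2–4). Let $K\subset\mathbb R^d$ be any convex body.
>
> (i) $J(K)$ is finite, and $V_n(K)=\frac d2\log\frac n{2\pi}+\log J(K)+o(1)$.
>
> (ii) For every $\varepsilon>0$, a mixture strategy that does not know $n$ is asymptotically within $\varepsilon$ of this value.
>
> (iii) $V_n(K)\le\frac d2\log n+13d$ whenever $n\ge d$. Moreover, $\sup_KV_n(K)\sim\frac d2\log\frac nd$ as $n/d\to\infty$, uniformly in $d$.
>
> (iv) For $m\times m$ density matrices, the minimax regret is $\frac{m^2-1}2\log\frac n{m^3}+c_m+o(1)$, where $c_m=O(m^2)$.

To our knowledge, (2) had the best available leading constant both for general bodies and for density matrices. Lower bounds for the quantum game are recent. Li and Tseng [16] proved one, and Senge [24, §10.30.21] reports the bound $\frac{m^2-1}2\log n-O_m(1)$, which is half of (2). Our results close this gap and identify the next term.

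Our starting point is an idea of Waudby-Smith, Sandoval and Jordan [29]. They analyze portfolio-based tests by combining a regret bound with the *numeraire property* of a log-optimal portfolio, which removes the need for bounded payoffs. In particular, they divide an alternative distribution by the payoff of its numeraire to obtain a null distribution. We apply this construction to the empirical distribution of the adversary's payoffs, and the result is a measurement. In [29] the regret bound is an assumption. Here the numeraire is used to find the best possible regret bound.

### 1.1 Preliminaries: notation and background

**(i) Notation.** We write $|\cdot|$ for the Euclidean norm, $\preceq$ for the semidefinite order, and $L^\circ:=\{p:p^\top u\le1\text{ for all }u\in L\}$ for the polar of $L$. Every payoff is positive on $\operatorname{int}K$. Both $V_n(K)$ and $J(K)$ are invariant under invertible affine maps.

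**(ii) Mixture strategies.** Given a prior $\Pi$ on $\operatorname{int}K$, the mixture strategy of Cover [8] plays
$$
\lambda_i:=\frac{\int\lambda\,W_{i-1}(\lambda)\,\mathrm d\Pi(\lambda)}{\int W_{i-1}(\lambda)\,\mathrm d\Pi(\lambda)}.
$$
Since payoffs are affine, its wealth telescopes to $W_n=\int W_n(\lambda)\,\mathrm d\Pi(\lambda)$.

**(iii) Regularity in the interior.** Suppose that $K$ contains the ball of radius $r$ about $\lambda$. Nonnegativity on that ball gives, for all payoffs and measurements,
$$
|\nabla a|\le a(\lambda)/r\qquad\text{and hence}\qquad I_M(\lambda)\preceq r^{-2}\,\mathrm{Id}. \tag{4}
$$
If $|\lambda'-\lambda|\le\eta r$ with $\eta<1$, then $|a(\lambda')/a(\lambda)-1|\le\eta$, so
$$
(1+\eta)^{-1}I_M(\lambda)\preceq I_M(\lambda')\preceq(1-\eta)^{-1}I_M(\lambda). \tag{5}
$$
Therefore $\omega$ is finite and continuous on $\operatorname{int}K$. It is positive because the barycentric coordinates of a simplex containing $K$ form a measurement with nonsingular information.

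**(iv) Tools from convex geometry.** The *universal barrier* of Nesterov and Nemirovskii [19] is $B(\lambda):=\log\operatorname{vol}((K-\lambda)^\circ)+\text{const}$. Its minimizer is the Santaló point of $K$. We translate $K$ and choose the constant so that $\min B=B(0)=0$. Lee and Yue [15] proved that $B$ is a $d$-self-concordant barrier. We use the following standard consequences [19].

- **(B1)** $B$ has a continuous positive definite Hessian on $\operatorname{int}K$ and tends to infinity at $\partial K$. Let $\|h\|_\lambda^2:=h^\top\nabla^2B(\lambda)h$. If $\|h\|_\lambda<1$, then $\lambda+h\in\operatorname{int}K$ and $\nabla^2B(\lambda+h)\succeq(1-\|h\|_\lambda)^2\,\nabla^2B(\lambda)$.
- **(B2)** The function $e^{-B/d}$ is concave.

By (B2), for $\lambda,u\in\operatorname{int}K$,
$$
b_\lambda(u):=1-\tfrac1d\nabla B(\lambda)^\top(u-\lambda)\ \ge\ e^{(B(\lambda)-B(u))/d}. \tag{6}
$$
In particular, $b_\lambda\ge0$ on $K$. This and (B2) give, for $u\in K$ and $s\in[0,1)$,
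$$
\nabla B(\lambda)^\top u\le d+\nabla B(\lambda)^\top\lambda=d\,b_\lambda(0),\qquad B(su)\le d\log\frac1{1-s}. \tag{7}
$$

We also use three volume inequalities. For every convex body $S$ and every origin-symmetric convex body $L$,
$$
\operatorname{vol}K\operatorname{vol}K^\circ\le\Big(\frac{2\pi e}d\Big)^d,\qquad
\operatorname{vol}(S-S)\le4^d\operatorname{vol}S,\qquad
\operatorname{vol}L\operatorname{vol}L^\circ\ge\frac{\pi^d}{d!}. \tag{8}
$$
The first two follow from the Blaschke–Santaló and Rogers–Shephard inequalities [23]. The third is Kuperberg's form [13] of the Bourgain–Milman inequality [7].

### 1.2 A concrete problem to keep in mind: the Euclidean ball

Let $K$ be the unit ball. For $d=3$, this is the state space of a qubit.

The proof of (1) writes every payoff as a nonnegative combination of $d+1$ fixed payoffs, which is impossible here. One can instead inscribe a polytope, triangulate it, and mix over the simplices. However, accuracy $1/n$ requires at least order $n^{(d-1)/2}$ vertices, so this route does not give less than $(d-\frac12)\log n$ to first order.

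On the other hand, $\omega$ is easy to compute. A measurement has the form $a_k(\lambda)=w_k(1+v_k^\top\lambda)$ with $w_k>0$, $|v_k|\le1$, $\sum_kw_k=1$ and $\sum_kw_kv_k=0$. As in the qubit calculation of Gill and Massar [10],
$$
\operatorname{tr}\big[(\mathrm{Id}-\lambda\lambda^\top)I_M(\lambda)\big]=\sum_kw_k\frac{|v_k|^2-(v_k^\top\lambda)^2}{1+v_k^\top\lambda}\le\sum_kw_k(1-v_k^\top\lambda)=1.
$$
The AM–GM inequality gives $\det I_M(\lambda)\le d^{-d}/(1-|\lambda|^2)$. Equality holds for the $2d$ payoffs $u\mapsto(1\pm v_k^\top u)/(2d)$, where $(v_k)$ is an orthonormal basis with $v_1$ parallel to $\lambda$. Hence
$$
\omega(\lambda)=d^{-d/2}(1-|\lambda|^2)^{-1/2}\qquad\text{and}\qquad J(K)=d^{-d/2}J_d. \tag{9}
$$

This example shows both difficulties of the general problem. The optimal measurement depends on $\lambda$, so our adversary will have to adapt. The density $\omega$ is unbounded at the boundary, so its integrability for a general body needs proof.

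## 2 Asymptotically exact minimax regret

We begin with a benchmark that no strategy can beat.

**Proposition 2.1** (A lower bound on portfolio regret). *For every convex body $K\subset\mathbb R^d$,*
$$
\liminf_{n\to\infty}\Big(V_n(K)-\frac d2\log\frac n{2\pi}\Big)\ge\log J(K).
$$

The proof is in Appendix A.1 and does not assume that $J(K)$ is finite. The adversary spends a bounded number of rounds locating a small region of $K$, and then repeats a measurement that is nearly optimal there.

### 2.1 Minimaxity via the hindsight numeraire

An adversary need not draw its payoffs from any measurement. The next lemma shows that, when the hindsight optimum is interior, the sequence nevertheless behaves as if it had. The proof is short and explains definition (3), so we give it here.

**Lemma 2.2** (A sequence of payoffs defines a measurement). *Suppose that $W_n(\cdot)$ is maximized at $\lambda^{\max}\in\operatorname{int}K$. Then*
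$$
M:=\Big(\frac{a_i}{n\,a_i(\lambda^{\max})}\Big)_{i=1}^n
$$
*is a measurement, and $-\nabla^2\log W_n(\lambda^{\max})=nI_M(\lambda^{\max})$. In particular, this matrix has determinant at most $n^d\omega(\lambda^{\max})^2$.*

*Proof.* Put $g_i:=\nabla a_i/a_i(\lambda^{\max})$. The first-order condition is $\sum_ig_i=0$, which is equivalent to the numeraire identity
$$
\frac1n\sum_{i=1}^n\frac{a_i(\lambda)}{a_i(\lambda^{\max})}=1\qquad\text{for all }\lambda\in K.
$$
Thus $M$ is a measurement. Its $i$th payoff has gradient $g_i/n$ and value $1/n$ at $\lambda^{\max}$. Hence $nI_M(\lambda^{\max})=\sum_ig_ig_i^\top=-\nabla^2\log W_n(\lambda^{\max})$. ∎

Laplace's method now suggests the prior with density $\omega/J(K)$. After a small correction near the boundary, this prior attains the benchmark.

**Theorem 2.3** (The minimax portfolio regret of a convex body). *For every convex body $K\subset\mathbb R^d$, we have $J(K)<\infty$ and*
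$$
V_n(K)=\frac d2\log\frac n{2\pi}+\log J(K)+o(1).
$$
*Moreover, for each $\varepsilon\in(0,1)$ there is a prior, independent of $n$, whose mixture strategy satisfies*
$$
\limsup_{n\to\infty}\ \sup_{a_1,\dots,a_n}\Big(\mathcal R_n-\frac d2\log\frac n{2\pi}\Big)\le\log\frac{J(K)}{1-\varepsilon}. \tag{10}
$$

The proof is in Appendix A.2. No smoothness of $\partial K$ is assumed, and the payoffs may vanish on $\partial K$. The boundary correction is the prior $\Pi_0$ constructed in Section 3.

**Remark 2.1** (Simplices and cubes). Splitting one payoff of a measurement into two cannot decrease $I_M$, by the Cauchy–Schwarz inequality. On the simplex, the barycentric coordinates are therefore optimal everywhere, and we recover (1). On $[0,1]^d$, it suffices to consider the payoffs $w_k\lambda^{(k)}$ and $w_k(1-\lambda^{(k)})$ with $\sum_kw_k=1$. Equal weights are optimal, which gives $J([0,1]^d)=(\pi^2/d)^{d/2}$.

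## 3 Nonasymptotic bounds that are uniform over convex bodies

Theorem 2.3 fixes $K$ and lets $n$ grow. We now allow both the body and its dimension to depend on $n$. The simplex again supplies the benchmark. The following form of the classical multinomial estimate is proved in Appendix A.3.

**Proposition 3.1.** *For all $n,d\ge1$, we have $V_n(\triangle_d)\ge\frac d2\log\frac nd-2d$.*

### 3.1 Uniform regret bounds via a prior on the body and its polar

For the upper bound, we need one matrix field that controls all payoffs and is the derivative of an injective map. We obtain it by averaging the barrier along a ray:
$$
\Phi(\lambda):=\int_{1/2}^1\nabla B(s\lambda)\,\frac{\mathrm ds}s,\qquad
G(\lambda):=\mathrm D\Phi(\lambda)=\int_{1/2}^1\nabla^2B(s\lambda)\,\mathrm ds.
$$

**Lemma 3.2** (An information inequality for every convex body). *Let $\lambda\in\operatorname{int}K$.*

*(i) Every payoff satisfies $\nabla a^\top G(\lambda)^{-1}\nabla a\le a(\lambda)\,(a(\lambda)+a(0))$.*

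*(ii) Every $u\in K$ satisfies $\Phi(\lambda)^\top u\le d+B(\lambda)$.*

*(iii) For each $\theta\ge0$, the map $\Psi_\theta:=\Phi+\theta\nabla B$ is a diffeomorphism from $\operatorname{int}K$ onto $\mathbb R^d$.*

*Proof.* By (B1), a payoff $a$ is nonnegative on $\{u+h:\|h\|_u<1\}$ for every $u\in\operatorname{int}K$. Hence $\nabla a\nabla a^\top\preceq a(u)^2\nabla^2B(u)$. Since $a$ is affine,
$$
G(\lambda)\succeq\nabla a\nabla a^\top\int_{1/2}^1\frac{\mathrm ds}{a(s\lambda)^2}=\frac{\nabla a\nabla a^\top}{a(\lambda)(a(\lambda)+a(0))},
$$
which is equivalent to (i). For (ii), inequality (7) gives
$$
\Phi(\lambda)^\top u\le\int_{1/2}^1\Big(\frac ds+\nabla B(s\lambda)^\top\lambda\Big)\mathrm ds=d\log2+B(\lambda)-B(\lambda/2)\le d+B(\lambda).
$$
For (iii), the derivative of $\Psi_\theta$ is positive definite on a convex domain, so $\Psi_\theta$ is an injective local diffeomorphism. Since $s\mapsto B(s\lambda)$ is nondecreasing, (7) gives $\Psi_\theta(\lambda)^\top\lambda\ge B(\lambda)-B(\lambda/2)\ge B(\lambda)-d\log2$. Thus $|\Psi_\theta|\to\infty$ at $\partial K$, and the image is both open and closed. ∎

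Part (i) implies $\operatorname{tr}(G^{-1}I_M)\le2$ for every measurement, in analogy with the trace bound of Section 1.2.

We now define the priors. For $j\ge1$:

- let $\mu_j$ be the uniform distribution on $A_j:=\{\lambda\in\operatorname{int}K:B(\lambda)\ge(j-3)d\}$;
- let $\nu_{\theta,j}$ be the law of $\Psi_\theta^{-1}(p)$, where $p$ is uniform on $7jd\,K^\circ$.

Set
$$
\Pi_\theta:=\sum_{j=1}^\infty\frac{\mu_j+\nu_{\theta,j}}{2j(j+1)}.
$$

**Theorem 3.3** (Regret bounds for all bodies and dimensions). *Let $K\subset\mathbb R^d$ be a convex body and let $n\ge d$. The following bounds hold for every sequence of payoffs.*

*(i) The mixture strategy with prior $\Pi_{d/n}$ satisfies*
$$
\mathcal R_n\le\frac d2\log\frac nd+\frac d2\log\min\Big\{d,\ \log\frac{en}d\Big\}+13d\ \le\ \frac d2\log n+13d.
$$

*(ii) The mixture strategy with prior $\Pi_0$, which does not depend on $n$, satisfies $\mathcal R_n\le\frac d2\log(dn)+13d$.*

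The proof is in Appendix A.4. It considers a convex set $S$ of nearly optimal portfolios. If $S$ has large volume, then it has large mass under $\mu_j$. If $S$ has small volume, then its polar is large, so the gradient of the regularized log-wealth sweeps out a large set over $S$. The numeraire identity and Lemma 3.2 transfer this to $\Psi_\theta$, and $S$ then has large mass under $\nu_{\theta,j}$. The *product* of the two masses is at least of order $n^{-d}$, so the larger one is at least of order $n^{-d/2}$.

Proposition 3.1 and Theorem 3.3(i) together show that
$$
\sup_{K\subset\mathbb R^d}V_n(K)=(1+o(1))\,\frac d2\log\frac nd\qquad\text{as }n/d\to\infty,\text{ uniformly in }d.
$$

## 4 Implications for some learning and testing problems

### 4.1 Online exp-concave optimization

Fix $\alpha>0$. Suppose that the adversary plays losses $f_i:K\to\mathbb R\cup\{+\infty\}$ such that $e^{-\alpha f_i}$ is concave and not identically zero. The regret is $\sum_if_i(\lambda_i)-\inf_{\lambda\in K}\sum_if_i(\lambda)$. No bound on the gradients is imposed.

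**Corollary 4.1** (Minimax regret for exp-concave losses). *The minimax regret of this game equals $V_n(K)/\alpha$. It is therefore*
$$
\frac1\alpha\Big(\frac d2\log\frac n{2\pi}+\log J(K)\Big)+o(1),
$$
*and it is at most $(\frac d2\log n+13d)/\alpha$ for $n\ge d$.*

*Proof.* The losses $-\alpha^{-1}\log a_i$ are allowed, which gives the lower bound.

Conversely, take any portfolio strategy. Replacing its plays by $(1-\delta)\lambda_i$ makes them interior and costs at most $-n\log(1-\delta)$, which vanishes as $\delta\to0$. At an interior play $\lambda_i$, the concave function $e^{-\alpha f_i}$ has an affine majorant $a_i$ that agrees with it at $\lambda_i$. This majorant is a payoff, and we pass it to the portfolio strategy. For every $\lambda\in K$,
$$
\alpha\,(f_i(\lambda_i)-f_i(\lambda))\le\log a_i(\lambda)-\log a_i(\lambda_i).
$$
Summing over $i$ gives the upper bound. ∎

### 4.2 Online learning of quantum states

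Let $\mathcal D_m$ be the set of $m\times m$ positive semidefinite Hermitian matrices of unit trace, where $m\ge2$. Its dimension is $d=m^2-1$. The payoffs are the maps $\rho\mapsto\operatorname{tr}(A\rho)$ with $A\succeq0$ and $A\ne0$. Thus $V_n(\mathcal D_m)$ is the minimax regret of the game of Zimmert, Agarwal and Kale [31], and our measurements are the usual finite quantum measurements.

**Corollary 4.2** (Minimax regret for quantum states). *For every $m\ge2$,*
$$
V_n(\mathcal D_m)=\frac{m^2-1}2\log\frac n{2\pi}+\log J(\mathcal D_m)+o(1).
$$
*For a qubit, this equals $\frac32\log\frac n6+\frac12\log\pi+o(1)$. In general, there are absolute constants $c,C>0$ such that*
$$
(c/m^3)^{d/2}\le J(\mathcal D_m)\le(m+1)^{-d/2}J_d\le(C/m^3)^{d/2}.
$$

The proof is in Appendix A.5.

### 4.3 $E$-processes for convex families of bets

Let $E_1(\cdot),E_2(\cdot),\dots$ be adapted random affine functions that are nonnegative on $K$. Let $\mathcal P$ be a null hypothesis under which $\mathbb E_P[E_i(\lambda)\mid\mathcal F_{i-1}]\le1$ for all $\lambda\in K$ and $P\in\mathcal P$.

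For example, suppose that $Y_i$ takes values in a convex body $\mathcal Y$ and has conditional mean $y_0\in\operatorname{int}\mathcal Y$ under the null. One can then take $E_i(\lambda)=1+\lambda^\top(Y_i-y_0)$ and $K=(y_0-\mathcal Y)^\circ$.

**Corollary 4.3** (Regret-based $e$-processes). *Put $r_n:=\frac d2\log(d\max\{n,d\})+13d$. The process*
$$
\widetilde W_n:=e^{-r_n}\max_{\lambda\in K}\prod_{i=1}^nE_i(\lambda)
$$
*is dominated by a nonnegative $\mathcal P$-supermartingale with initial value one. Hence $P(\exists n:\widetilde W_n\ge1/\delta)\le\delta$ for all $P\in\mathcal P$ and $\delta\in(0,1)$.*

*Proof.* By Tonelli's theorem, $\int\prod_{i\le n}E_i(\lambda)\,\mathrm d\Pi_0(\lambda)$ is such a supermartingale. It dominates $\widetilde W_n$ by Theorem 3.3(ii), after padding with constant payoffs when $n<d$. If some $E_i$ vanishes identically, both processes are zero from then on. Ville's inequality gives the last claim. ∎

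This extends the regret-based constructions of Orabona and Jun [20] and of [29] from intervals and simplices to all convex bodies, with the same coefficient of $\log n$.

## 5 Further discussion of related work

Shtarkov [25] expressed the minimax logarithmic regret of a fixed model as a sum of maximized likelihoods. Rissanen [22] derived its expansion in terms of the Jeffreys integral under regularity conditions. Xie and Barron [30] treated the full simplex by modifying the Jeffreys prior near the boundary, and Takeuchi and Barron [27] studied mixtures for more general fixed families. The interior estimates in our proofs follow this literature. In our game, the adversary also chooses the model in each round. Liu, Attias and Roy [17] developed Shtarkov sums for adaptively chosen contexts, and (11) below is an inequality of that kind.

The numeraire property goes back to the theory of log-optimal investment; see Long [18], and Larsson, Ramdas and Ruf [14] for a general version in testing. Cover and Ordentlich [9] obtained the coefficient $d/2$ on the simplex. Triangulation extends that coefficient to any fixed polytope, but the additive term then depends on the number of simplices. Beyond the simplex, bound (2) has been used in statistical work such as that of Agrawal, Juneja and Koolen [2].

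Much recent work on portfolios and quantum states concerns computation, including that of Zimmert, Agarwal and Kale [31], Jézéquel, Ostrovskii and Gaillard [12], and Tseng, Chen, Xiao and Li [28]. Those papers do not seek sharp constants, and we make no claim about running time. Self-concordant barriers were brought to online learning by Abernethy, Hazan and Rakhlin [1].

Three of our devices have counterparts in other fields. Two-stage measurements are standard in quantum estimation [5, 10]. Lemma 3.2(i) is modeled on the trace inequality of Gill and Massar [10]. Finally, Arya, da Fonseca and Mount [3] used the Mahler volume in polytope approximation to argue that a region and its dual cannot both be small. Our prior applies the same principle to level sets of the wealth.

## 6 Summary and discussion

We have determined the minimax portfolio regret of every convex body up to a vanishing term. The coefficient of $\log n$ is always half the dimension, and the shape of the body enters through the integral $J(K)$. The same formula gives the minimax regret of exp-concave optimization and of quantum state learning with logarithmic loss.

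Several questions remain. We have no closed form for $J(\mathcal D_m)$ when $m\ge3$, and we have not optimized the constant $13$. We also do not know whether the middle term in Theorem 3.3(i) is necessary. It could be removed if $V_n(K)\le V_n(\triangle_d)$ held for every $n$ and every $K\subset\mathbb R^d$. We leave this comparison open.

## References

1. J. Abernethy, E. Hazan and A. Rakhlin. Competing in the dark: An efficient algorithm for bandit linear optimization. *COLT*, 2008.
2. S. Agrawal, S. Juneja and W. M. Koolen. Regret minimization in heavy-tailed bandits. *COLT*, 2021.
3. S. Arya, G. D. da Fonseca and D. M. Mount. Polytope approximation and the Mahler volume. *SODA*, 2012.
4. G. Aubrun and S. J. Szarek. *Alice and Bob Meet Banach*. American Mathematical Society, 2017.
5. O. E. Barndorff-Nielsen and R. D. Gill. Fisher information in quantum statistics. *J. Phys. A*, 2000.
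6. A. Blum and A. Kalai. Universal portfolios with and without transaction costs. *Machine Learning*, 1999.
7. J. Bourgain and V. D. Milman. New volume ratio properties for convex symmetric bodies in $\mathbb R^n$. *Invent. Math.*, 1987.
8. T. M. Cover. Universal portfolios. *Mathematical Finance*, 1991.
9. T. M. Cover and E. Ordentlich. Universal portfolios with side information. *IEEE Trans. Inf. Theory*, 1996.
10. R. D. Gill and S. Massar. State estimation for large ensembles. *Phys. Rev. A*, 2000.
11. E. Hazan, A. Agarwal and S. Kale. Logarithmic regret algorithms for online convex optimization. *Machine Learning*, 2007.
12. R. Jézéquel, D. M. Ostrovskii and P. Gaillard. Efficient and near-optimal online portfolio selection. arXiv:2209.13932.
13. G. Kuperberg. From the Mahler conjecture to Gauss linking integrals. *Geom. Funct. Anal.*, 2008.
14. M. Larsson, A. Ramdas and J. Ruf. The numeraire e-variable and reverse information projection. *Ann. Statist.*, 2025.
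15. Y. T. Lee and M.-C. Yue. Universal barrier is $n$-self-concordant. *Math. Oper. Res.*, 2021.
16. Y.-H. Li and W.-F. Tseng. Regret lower bound for online learning of quantum states with logarithmic loss, with applications to quantum state tomography and confidence sequences for matrix means. arXiv:2610.21273.
17. Z. Liu, I. Attias and D. M. Roy. Sequential probability assignment with contexts: Minimax regret, contextual Shtarkov sums, and contextual normalized maximum likelihood. *NeurIPS*, 2024.
18. J. B. Long. The numeraire portfolio. *J. Financial Economics*, 1990.
19. Y. Nesterov and A. Nemirovskii. *Interior-Point Polynomial Algorithms in Convex Programming*. SIAM, 1994.
20. F. Orabona and K.-S. Jun. Tight concentrations and confidence sequences from the regret of universal portfolio. *IEEE Trans. Inf. Theory*, 2024.
21. E. Ordentlich and T. M. Cover. The cost of achieving the best portfolio in hindsight. *Math. Oper. Res.*, 1998.
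22. J. Rissanen. Fisher information and stochastic complexity. *IEEE Trans. Inf. Theory*, 1996.
23. R. Schneider. *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed. Cambridge University Press, 2014.
24. S. Senge. LAIF: Autoresearch for the rest of us. A framework for open computational problems, with its results of October and November 2026. arXiv:2612.01141.
25. Y. M. Shtarkov. Universal sequential coding of single messages. *Problems of Information Transmission*, 1987.
26. H.-J. Sommers and K. Życzkowski. Bures volume of the set of mixed quantum states. *J. Phys. A*, 2003.
27. J. Takeuchi and A. R. Barron. Asymptotically minimax regret by Bayes mixtures. *ISIT*, 1998.
28. W.-F. Tseng, K.-C. Chen, Z.-H. Xiao and Y.-H. Li. Online learning quantum states with the logarithmic loss via VB-FTRL. arXiv:2311.04237.
29. I. Waudby-Smith, R. J. Sandoval and M. I. Jordan. Instance-log-optimality of portfolio-based e-processes and their sequential hypothesis tests. arXiv:2504.02818.
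30. Q. Xie and A. R. Barron. Asymptotic minimax regret for data compression, gambling, and prediction. *IEEE Trans. Inf. Theory*, 2000.
31. J. Zimmert, N. Agarwal and S. Kale. Pushing the efficiency-regret Pareto frontier for online learning of portfolios and quantum states. *COLT*, 2022.

## A Proofs of the main results

Both upper bounds rest on one lemma. We state it now and prove it in Appendix A.6, using only Section 1.1 and Lemma 3.2.

Fix $n\ge d$ and payoffs $a_1,\dots,a_n$. The function $F:=B-\log W_n(\cdot)$ is strictly convex and tends to infinity at $\partial K$. Let $\bar\lambda$ be its minimizer, and call
$$
j:=1+\lfloor B(\bar\lambda)/d\rfloor
$$
the *level* of the sequence. A high level means that $\bar\lambda$ is close to the boundary.

**Lemma A.1** (Regret at a given level).

*(i) We have $W_n(\bar\lambda)\ge e^{-d}W_n^{\max}$ and $j\le2\log(en/d)$.*

*(ii) Let $(\theta,D)$ be either $(d/n,\,5n/d)$ or $(0,\,31n)$. The mixture strategy with prior $\Pi_\theta$ satisfies*
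$$
\mathcal R_n\le\frac d2\log(Dj)-\frac j4+11d.
$$

### A.1 Proof of Proposition 2.1

The proof has four steps.

**Step 1: Shtarkov's inequality.** Consider any rule that selects a measurement in each round as a function of the earlier outcomes. A string $y$ of $n$ outcomes determines $n$ payoffs. Their product $p_\lambda(y)$ is the probability of $y$ under $\lambda$. The payoffs of each measurement sum to one at the learner's play, so the learner's final wealths $W_n(y)$ sum to one over $y$. Some string therefore has $\max_\lambda p_\lambda(y)/W_n(y)\ge\sum_{y'}\max_\lambda p_\lambda(y')$. Hence
$$
e^{V_n(K)}\ge\sum_y\max_{\lambda\in K}p_\lambda(y). \tag{11}
$$

**Step 2: One measurement on one cube.** Let $C\subset\operatorname{int}K$ be a closed cube, and let $M=(a_k)$ have nonsingular information on $C$. Repeat $M$ for $N$ rounds and denote the outcome string by $z$. We claim that
$$
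\liminf_{N\to\infty}\Big(\frac{2\pi}N\Big)^{d/2}\sum_z\max_{\lambda\in C}p_\lambda(z)\ge\int_C\sqrt{\det I_M}. \tag{12}
$$
Fix $\eta>0$. Let $q_k$ be the frequency of outcome $k$ in $z$, and define the compact convex set
$$
C_z:=\{\lambda\in C:\ q_k/(1+\eta)\le a_k(\lambda)\le(1+\eta)q_k\text{ for all }k\}.
$$
If $C_z$ is nonempty, all the $q_k$ are positive. Put $I_z:=\sum_k\nabla a_k\nabla a_k^\top/q_k$. On $C_z$,
$$
I_M(\lambda)\preceq(1+\eta)I_z\qquad\text{and}\qquad-\nabla^2\log p_\lambda(z)\succeq N(1+\eta)^{-2}I_z.
$$
Expand $\log p_\lambda(z)$ about its maximizer over $C_z$. The linear term is nonpositive on $C_z$, so comparison with a Gaussian integral gives
$$
\int_{C_z}p_\lambda(z)\sqrt{\det I_M(\lambda)}\,\mathrm d\lambda\le(1+\eta)^{3d/2}\Big(\frac{2\pi}N\Big)^{d/2}\max_{\lambda\in C}p_\lambda(z).
$$
Summed over $z$, the left side is $\int_C\mathbb P_{z\sim p_\lambda}(\lambda\in C_z)\sqrt{\det I_M(\lambda)}\,\mathrm d\lambda$. It tends to $\int_C\sqrt{\det I_M}$ by the law of large numbers and dominated convergence. Letting $\eta\to0$ proves (12).

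**Step 3: Several cubes.** Let $C_1,\dots,C_L\subset\operatorname{int}K$ be disjoint closed cubes, with measurements $M_1,\dots,M_L$ as in Step 2. Fix $\varepsilon>0$.

For the first $n_0$ rounds, use the barycentric measurement of a simplex containing $K$. The frequencies in the outcome string $x$ are the barycentric coordinates of a point. Let $\ell(x)$ be the index of a cube nearest to that point. The cubes are a positive distance apart, so Chebyshev's inequality provides $n_0$ such that
$$
\sum_{x:\,\ell(x)=\ell}p_\lambda(x)\ge1-\varepsilon\qquad\text{for all }\ell\text{ and }\lambda\in C_\ell.
$$
Use $M_{\ell(x)}$ in the remaining $N=n-n_0$ rounds. Write $p^\ell_\lambda(z)$ for the probability of a string $z$ under $M_\ell$, and let $\lambda_{\ell,z}$ maximize it over $C_\ell$. By (11),
$$
e^{V_n(K)}\ge\sum_\ell\sum_z\ \sum_{x:\,\ell(x)=\ell}p_{\lambda_{\ell,z}}(x)\,p^\ell_{\lambda_{\ell,z}}(z)\ge(1-\varepsilon)\sum_\ell\sum_z\max_{\lambda\in C_\ell}p^\ell_\lambda(z).
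$$
Since $N/n\to1$ and $\varepsilon$ is arbitrary, (12) yields
$$
\liminf_{n\to\infty}\Big(\frac{2\pi}n\Big)^{d/2}e^{V_n(K)}\ge\sum_\ell\int_{C_\ell}\sqrt{\det I_{M_\ell}}. \tag{13}
$$

**Step 4: Exhausting the body.** Fix $\eta\in(0,1)$. Write $\operatorname{int}K$ as a countable union of closed dyadic cubes with disjoint interiors, each of diameter at most $\eta$ times the distance from its center to $\partial K$. At each center, choose a measurement with $\sqrt{\det I_M}\ge(1-\eta)\omega$. By (5), throughout that cube,
$$
\sqrt{\det I_M}\ge(1-\eta)^{1+d/2}(1+\eta)^{-d/2}\,\omega.
$$
Take finitely many of the cubes, shrink them slightly to make them disjoint, and apply (13). Now let the shrinkage vanish, let the number of cubes grow, and let $\eta\to0$. By monotone convergence, the left side of (13) is at least $J(K)$. ∎

### A.2 Proof of Theorem 2.3

Lemma A.1(ii) gives $V_n(K)\le\frac d2\log n+O_d(1)$, because $\frac d2\log j-\frac j4$ is bounded above in $j$. Proposition 2.1 then implies that $J:=J(K)$ is finite. It remains to prove (10), since letting $\varepsilon\to0$ there matches the lower bound.

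Use the prior
$$
\Pi:=(1-\varepsilon)\,\frac{\omega(\lambda)\,\mathrm d\lambda}J+\varepsilon\,\Pi_0.
$$
Choose $j_0$ so that, for all $j\ge j_0$,
$$
\log\frac1\varepsilon+\frac d2\log(31j)-\frac j4+11d\le\log J-\frac d2\log(2\pi).
$$
The set $K_0:=\{B\le j_0d\}$ is compact. Let $2r>0$ be its distance from $\partial K$. Fix a sequence of payoffs and a maximizer $\lambda^{\max}$ of $W_n(\cdot)$. There are three cases, and no constant below depends on $n$ or on the sequence.

**Case 1: $j\ge j_0$.** Since $\Pi\ge\varepsilon\Pi_0$, Lemma A.1(ii) and the choice of $j_0$ give $\mathcal R_n\le\frac d2\log\frac n{2\pi}+\log J$.

**Case 2: $j<j_0$ and $\operatorname{dist}(\lambda^{\max},\partial K)<r$.** Here $\bar\lambda\in K_0$, so $|\lambda^{\max}-\bar\lambda|\ge r$. Let $|h|\le n^{-1/2}\le r$. We have $\nabla\log W_n(\bar\lambda)=\nabla B(\bar\lambda)$, which is bounded on $K_0$. By (4) and the inequality $\log(1+y)\ge y-y^2$ for $|y|\le\frac12$,
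$$
\log\frac{W_n(\bar\lambda+h)}{W_n(\bar\lambda)}\ge\nabla B(\bar\lambda)^\top h-\frac{n|h|^2}{4r^2}\ge-c_1.
$$
By Lemma A.1(i) and log-concavity, $W_n(\cdot)\ge e^{-d-c_1}W_n^{\max}$ on the convex hull of this ball and $\lambda^{\max}$. The hull contains a cone of height at least $r$ over a $(d-1)$-dimensional disc of radius $n^{-1/2}$. Its volume is thus at least $c_2n^{-(d-1)/2}$. Now $\Pi\ge\varepsilon\mu_1/4$, and $\mu_1$ is uniform on $K$. Hence $\mathcal R_n\le\frac{d-1}2\log n+c_3$, which is below the required bound for large $n$.

**Case 3: $j<j_0$ and $\operatorname{dist}(\lambda^{\max},\partial K)\ge r$.** Put $g_i:=\nabla a_i/a_i(\lambda^{\max})$, $I:=\frac1n\sum_ig_ig_i^\top$ and $\omega_*:=\omega(\lambda^{\max})$. Lemma 2.2 and (4) give
$$
\sum_ig_i=0,\qquad|g_i|\le1/r,\qquad\det I\le\omega_*^2.
$$
Fix $\eta>0$. Since $\omega$ is positive and continuous, there are $\delta\in(0,r)$ and $\kappa>0$, depending only on $K$, $r$ and $\eta$, such that for $|h|\le\delta$,
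$$
\log(1+g_i^\top h)\ge g_i^\top h-\tfrac{1+\eta}2(g_i^\top h)^2,\qquad
\omega(\lambda^{\max}+h)\ge\frac{\omega_*}{1+\eta},\qquad
\det(I+\kappa\,\mathrm{Id})\le(1+\eta)^2\omega_*^2.
$$
The last inequality uses $\det(I+\kappa\,\mathrm{Id})-\det I\le(r^{-2}+\kappa)^d-r^{-2d}$. It follows that
$$
\begin{aligned}
\int_K\frac{W_n(\lambda)}{W_n^{\max}}\,\omega(\lambda)\,\mathrm d\lambda
&\ge\frac{\omega_*}{1+\eta}\int_{|h|\le\delta}\exp\Big(-\frac{(1+\eta)n}2\,h^\top(I+\kappa\,\mathrm{Id})h\Big)\mathrm dh\\
&\ge(1+\eta)^{-2-d/2}\Big(\frac{2\pi}n\Big)^{d/2}\Big(1-\frac d{n\kappa\delta^2}\Big),
\end{aligned}
$$
where the last factor comes from Chebyshev's inequality for the Gaussian. Therefore
$$
\mathcal R_n\le\frac d2\log\frac n{2\pi}+\log\frac J{1-\varepsilon}+\Big(2+\frac d2\Big)\log(1+\eta)+o(1),
$$
uniformly over the sequence. Letting $\eta\to0$ completes the proof of (10). ∎

### A.3 Proof of Proposition 3.1

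Apply (11) with the barycentric measurement in every round:
$$
e^{V_n(\triangle_d)}\ge\sum_{k_0+\dots+k_d=n}\frac{n!}{n^n}\prod_{l=0}^d\frac{k_l^{k_l}}{k_l!}.
$$
Use $n!\ge\sqrt{2\pi n}\,(n/e)^n$, $k!\le e\sqrt{k+1}\,(k/e)^k$ and the AM–GM inequality. Each summand is at least
$$
\sqrt{2\pi n}\;e^{-d-1}(1+n/d)^{-(d+1)/2}\ge e^{-2d}(1+n/d)^{-d/2}.
$$
There are $\binom{n+d}d\ge(1+n/d)^d$ summands, and the claim follows. ∎

### A.4 Proof of Theorem 3.3

The function $j\mapsto\frac d2\log j-\frac j4$ is maximized at $j=2d$, where it is at most $\frac d2\log d$. By Lemma A.1(i), its value at the level of the sequence is also at most $\frac d2\log(2\log(en/d))$. Substitute these bounds into Lemma A.1(ii). Part (i) follows from $11+\frac12\log10\le13$, and part (ii) from $11+\frac12\log31\le13$. ∎

### A.5 Proof of Corollary 4.2

The expansion is Theorem 2.3. The Bloch representation identifies $\mathcal D_2$ with the ball in $\mathbb R^3$. Hence (9) gives $J(\mathcal D_2)=3^{-3/2}\pi^2$, which is the stated qubit formula.

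**Upper bound.** Let $H(\rho)$ be the quantum Fisher information defined by the symmetric logarithmic derivative, which is four times the Bures metric. Gill and Massar [10] proved that $\operatorname{tr}(H(\rho)^{-1}I_M(\rho))\le m-1$ for every measurement and every full-rank $\rho$. The AM–GM inequality gives $\omega\le(m+1)^{-d/2}\sqrt{\det H}$. Sommers and Życzkowski [26] showed that the Bures volume of $\mathcal D_m$ is $2^{-d}\pi^{m^2/2}/\Gamma(m^2/2)$, so $\int\sqrt{\det H}=J_d$. Finally, Stirling's formula gives $J_d\le(C'/d)^{d/2}$ for an absolute constant $C'$.

**Lower bound.** Use Hilbert–Schmidt coordinates. A uniformly random unit vector $v\in\mathbb C^m$ satisfies
$$
m\,\mathbb E[vv^*]=\mathrm{Id}\qquad\text{and}\qquad m\,\mathbb E[(v^*hv)^2]=\frac{\operatorname{tr}h^2}{m+1}
$$
for all traceless Hermitian $h$. By Carathéodory's theorem, some finitely supported distribution satisfies the same identities. If its atoms $v_k$ have masses $q_k$, then the payoffs $\rho\mapsto mq_k\,v_k^*\rho v_k$ form a measurement $M$. For $0\prec\rho\preceq(2/m)\mathrm{Id}$,
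$$
I_M(\rho)[h,h]=m\sum_kq_k\frac{(v_k^*hv_k)^2}{v_k^*\rho v_k}\ge\frac m{2(m+1)}\operatorname{tr}h^2\ge\frac13\operatorname{tr}h^2.
$$
Thus $\omega\ge3^{-d/2}$ on $\{\mathrm{Id}/m+h:\operatorname{tr}h=0,\ \|h\|_{\mathrm{op}}<1/m\}$.

A uniformly random traceless Hermitian matrix of unit Hilbert–Schmidt norm has expected operator norm $O(m^{-1/2})$, by the standard estimate for Gaussian matrices [4]. By Markov's inequality, the set above contains at least half of a Euclidean ball of radius $c_1m^{-1/2}$. The unit ball of $\mathbb R^d$ has volume at least $(2/\sqrt d)^d\ge(2/m)^d$. Multiplying these estimates gives $J(\mathcal D_m)\ge(c/m^3)^{d/2}$. ∎

### A.6 Proof of Lemma A.1

The definitions of $F$ and $b_\lambda$ give, for $\lambda\in\operatorname{int}K$ and $u\in K$,
$$
\sum_{i=1}^n\frac{a_i(u)}{a_i(\lambda)}+d\,b_\lambda(u)=n+d-\nabla F(\lambda)^\top(u-\lambda). \tag{14}
$$
At $\lambda=\bar\lambda$, the gradient term vanishes. Equation (14) is then the numeraire identity for the sequence extended by $d$ copies of the payoff $b_{\bar\lambda}$.

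**Proof of part (i).** Since $\log y\le y-1$, identity (14) gives
$$
\log W_n(u)-\log W_n(\bar\lambda)\le d\,(1-b_{\bar\lambda}(u))\le d\qquad\text{for }u\in K. \tag{15}
$$
This is the first claim. Taking $u=0$ in (6) and (14) gives $e^{B(\bar\lambda)/d}\le b_{\bar\lambda}(0)\le1+n/d$. Hence $j\le1+\log(1+n/d)\le2\log(en/d)$.

**Proof of part (ii).** Define $S:=\{u\in\operatorname{int}K:F(u)\le F(\bar\lambda)+d\}$. This is a convex body with $\bar\lambda$ in its interior. We show that the portfolios in $S$ are nearly optimal and that $S$ has enough prior mass.

*Step 1: Wealth and location on $S$.* Let $u\in S$ and $\beta:=b_{\bar\lambda}(u)$. By (6) and (15),
$$
d\ge F(u)-F(\bar\lambda)\ge d\,(\beta-1-\log\beta),
$$
so $\beta\le4$. Another use of (6) gives $B(u)\ge B(\bar\lambda)-2d$. Together with part (i), this yields
$$
\log W_n(u)\ge\log W_n(\bar\lambda)+B(u)-B(\bar\lambda)-d\ge\log W_n^{\max}-4d. \tag{16}
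$$
It also shows that $S\subset A_j$. For $j>3$, (7) implies that $A_j$ is disjoint from $sK$ whenever $0\le s<1-e^{3-j}$. Therefore
$$
\operatorname{vol}A_j\le d\,e^{3-j}\operatorname{vol}K\le e^{3d-j}\operatorname{vol}K, \tag{17}
$$
and this is trivial for $j\le3$.

*Step 2: A large set of gradients.* Put
$$
P:=\{p\in d\cdot\operatorname{int}\,(S-S)^\circ:\ p^\top\bar\lambda\le0\}.
$$
By symmetry, $P$ has at least half the volume of $d\,(S-S)^\circ$. So (8) gives
$$
\operatorname{vol}S\operatorname{vol}P\ge\frac12\Big(\frac\pi4\Big)^d\frac{d^d}{d!}\ge3^{-d}. \tag{18}
$$
Let $p\in P$. On $\partial S$ we have $F(u)=F(\bar\lambda)+d$ and $p^\top(u-\bar\lambda)<d$. Thus $F(u)-p^\top(u-\bar\lambda)$ attains its minimum over $S$ at an interior point, where $\nabla F=p$. Since $\nabla F$ is injective, it maps $S':=(\nabla F)^{-1}(P)\subset S$ bijectively onto $P$.

For $\lambda\in S'$ and $p=\nabla F(\lambda)$, we have $p^\top\lambda\le p^\top(\lambda-\bar\lambda)\le d$. Identity (14) with $u=0$ now gives
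$$
\sum_{i=1}^n\frac{a_i(0)}{a_i(\lambda)}+d\,b_\lambda(0)\le n+2d\le3n\qquad\text{for }\lambda\in S'. \tag{19}
$$

*Step 3: Comparing Jacobians on $S'$.* Fix $\lambda\in S'$ and put $g_i:=\nabla a_i/a_i(\lambda)$. Then $\nabla^2F=\sum_ig_ig_i^\top+\nabla^2B$ at $\lambda$. Let $G_\theta:=G+\theta\nabla^2B$ be the derivative of $\Psi_\theta$. By Lemma 3.2(i) and (19),
$$
\sum_ig_i^\top G_\theta^{-1}g_i\le\sum_i\Big(1+\frac{a_i(0)}{a_i(\lambda)}\Big)\le4n.
$$

If $\theta=d/n$, then $\operatorname{tr}(G_\theta^{-1}\nabla^2B)\le d/\theta=n$.

If $\theta=0$, put $\varrho:=\|\lambda\|_\lambda$. When $\varrho\ge1$, (19), the identity $\nabla B(0)=0$ and (B1) give
$$
3n\ge\nabla B(\lambda)^\top\lambda=\int_0^1\lambda^\top\nabla^2B(\lambda-s\lambda)\lambda\,\mathrm ds\ge\varrho^2\int_0^{1/\varrho}(1-s\varrho)^2\,\mathrm ds=\frac\varrho3.
$$
So $\varrho\le9n$ in all cases. By (B1) again,
$$
G(\lambda)\succeq\nabla^2B(\lambda)\int_0^{1/(9n)}(1-9ns)^2\,\mathrm ds=\frac{\nabla^2B(\lambda)}{27n},
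$$
and hence $\operatorname{tr}(G_0^{-1}\nabla^2B)\le27nd$.

For both choices of $(\theta,D)$, we conclude that $\operatorname{tr}(G_\theta^{-1}\nabla^2F)\le dD$. The AM–GM inequality gives $\det\nabla^2F\le D^d\det G_\theta$. Changing variables on each side,
$$
\operatorname{vol}P=\int_{S'}\det\nabla^2F\le D^d\int_{S'}\det G_\theta=D^d\operatorname{vol}\Psi_\theta(S'). \tag{20}
$$

*Step 4: The image of $S'$.* For $\lambda\in S'$, the definition of $S$ and (15) give $B(\lambda)\le B(\bar\lambda)+2d\le(j+2)d$. By Lemma 3.2(ii), (7) and (19), every $u\in K$ satisfies
$$
\Psi_\theta(\lambda)^\top u\le d+B(\lambda)+\theta\,d\,b_\lambda(0)\le(j+6)d\le7jd.
$$
Thus $\Psi_\theta(S')\subset7jd\,K^\circ$.

*Step 5: The prior mass of $S$.* Combining Step 4 with (17), (18), (20) and (8),
$$
\mu_j(S)\,\nu_{\theta,j}(S)\ge\frac{\operatorname{vol}S}{e^{3d-j}\operatorname{vol}K}\cdot\frac{D^{-d}\operatorname{vol}P}{(7jd)^d\operatorname{vol}K^\circ}\ge\frac{e^j}{(42\pi e^4Dj)^d}\ge\frac{e^j}{(e^9Dj)^d}.
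$$
The AM–GM inequality gives $\Pi_\theta(S)\ge\sqrt{\mu_j(S)\nu_{\theta,j}(S)}\,/\,(j(j+1))$. By (16), the mixture's wealth is at least $e^{-4d}W_n^{\max}\,\Pi_\theta(S)$. Hence
$$
\mathcal R_n\le4d+\frac{9d}2+\frac d2\log(Dj)-\frac j2+\log(j(j+1)).
$$
Finally, $\log(j(j+1))\le\frac j4+\frac52$ for every $j\ge1$, which proves part (ii). ∎
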